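# On the boundary of the unbounded Newton–Raphson basin in the restricted N-body problem: the concave axisymmetric five-body configuration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of the concave axisymmetric five-body problem report that one collinear libration point has an unbounded Newton–Raphson basin and that the basin boundaries look fractal. We prove that both features are forced by a single orbit, that of the centre of mass. For any admissible angles, if this orbit converges to a nondegenerate libration point, then that point is collinear and owns the only unbounded basin. Moreover, all but countably many rays from the centre of mass meet the boundary of this basin in a set containing a Cantor set, so the boundary is not a countable union of sets of finite length. We prove the required convergence almost everywhere in two explicit regions of the angle plane. The mechanism needs no symmetry: it works for any number of primaries and any positive masses whenever the limit point is a saddle of the effective potential.

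## 1. Introduction

The libration points of a restricted $N$-body problem rarely have closed-form positions, and they are usually located by the Newton–Raphson scheme. Its basins of convergence have been charted numerically for many models, including the four-body problem [6], the five-body problem [5] and the six-body problem [7].

The axisymmetric five-body problem [4] places four primaries in the two-parameter family of central configurations of Érdi and Czirják [3]. Suraj, Sachan, Zotos, Mittal and Aggarwal computed its basins in the concave [1] and convex [2] cases. In [1] they sampled the angle $\beta$ for five values of the angle $\alpha$. In each diagram they found one basin of infinite extent, always belonging to a collinear point, together with boundaries of fractal appearance. These conclusions rest on finite grids, and we know of no published proof of them.

For real Newton maps in one variable, Cantor sets of non-convergent points go back to Barna [8]. In the plane, Cantor sets of curves have been observed and conjectured by De Leo [9]. A difficulty specific to the plane is the presence of focal points, in the terminology of Bischi, Gardini and Mira [10], where the scheme takes the form $0/0$.

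We give a criterion for a fractal boundary that is valid for any number of primaries (Theorem 4). We then show that its geometric hypothesis holds on the whole of both concave parameter domains (Theorem 5). The remaining hypothesis, convergence of the centre of mass, is verified in explicit regions (Proposition 3). Here "fractal" has the precise meaning given in Theorem 4(ii). The construction is of the "stretching along paths" type [11], and the control of focal points adapts an algebraic method of Zhou [12].

Section 2 describes the model. Section 3 treats the libration points and the focal points, Section 4 the basins, and Section 5 collects the conclusions. All decimals are values of elementary expressions, rounded in the safe direction.

## 2. Properties of the dynamical system

Let $P_1,\dots,P_n$, $n\ge2$, be distinct points of the plane, let $\mu_j>0$, and put
$$\Omega(z)=\tfrac12|z-O|^2+\sum_{j=1}^n\frac{\mu_j}{r_j},\qquad r_j=|z-P_j|.\tag{1}$$
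In the restricted problem, $O$ is the centre of mass and $\mu_j=m_j/\Delta$, where $\Delta$ is the squared angular velocity.

Let $H$ be the Hessian of $\Omega$. If a unit vector $e$ makes the angle $\vartheta_j$ with $z-P_j$, then
$$e^THe=1+\sum_j W_j(3\cos^2\vartheta_j-1),\qquad W_j=\mu_j/r_j^3.\tag{2}$$
The trace of $H$ is positive, so $\det H<0$ exactly when (2) is negative for some $e$. This happens near every primary, while $H\to I$ at infinity. Hence $\mathcal C=\{\det H=0\}$ is compact.

Let $\hat S=\mathbb R^2\cup\{\infty\}$, and let $V_\infty$ be the component of $\hat S\setminus\mathcal C$ containing $\infty$. It contains no primary, and $H$ is positive definite at its finite points.

For the concave configuration we put the origin at the midpoint $F$ of $P_3P_4$:
$$P_1=(A,0),\quad P_2=(B,0),\quad P_{3,4}=(0,\pm1),\quad O=(g,0),$$
with $A=\tan\alpha$, $B=\tan\beta$ and $m_3=m_4$. The admissible angles [3] are:

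- First concave case: $\beta>0$, $\alpha<60^\circ$, $2\alpha-\beta>90^\circ$. Then $\alpha>45^\circ$ and $\beta<30^\circ$.
- Second concave case: $\alpha>60^\circ$, $\beta<60^\circ$, $2\alpha-\beta<90^\circ$. Then $\beta>30^\circ$.

We write
$$D=A-B,\quad p=\cos^3\alpha,\quad q=\cos^3\beta,\quad \xi=D\cos\alpha=\sin\alpha-B\cos\alpha,\quad \kappa=\xi^{-3},$$
$$u=\mu_1p,\quad v=\mu_2q,\quad w=\mu_3/4,\quad s=u/w,\quad t=v/w,\quad b=m_2/m_3=t/(4q).$$
Each primary is at rest in the field of the other three. For $P_3$ this says
$$u+v+w=1,\qquad g=uA+vB.\tag{3}$$
For $P_1$ and $P_2$ it says
$$t=\frac{AqD^2(8p-1)}{qD^3-1},\qquad s=\frac{E}{D(\kappa-1)},\qquad E:=B(8q-1).\tag{4}$$
We shall often use
$$D(\kappa-1)=\frac{\xi^{-2}-\xi}{\cos\alpha},\qquad g-B=uD\,\frac{8q-\kappa}{8q-1}=wB\,\frac{8q-\kappa}{\kappa-1}.\tag{5}$$
Since $8q/\kappa=(2\sin(\alpha-\beta))^3$, these formulas give:

- in the first case, $B<g<A$, $D>1/\cos\beta$ and $t>8p-1>0$;
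- in the second case, $0<g<B$, $D<1/\cos\beta$ and $t>AqD^2(1-8p)>0$.

On the symmetry axis $\Omega_y=\Omega_{xy}=0$ and
$$\Omega_{xx}=1+2W_1+2W_2+8w\phi'(x),\qquad \Omega_{yy}=1-W_1-W_2+8w\psi(x),\tag{6}$$
where $\phi(x)=-x(1+x^2)^{-3/2}$ and $\psi(x)=(2-x^2)(1+x^2)^{-5/2}$. The function $\psi$ decreases on $[0,2]$, and $\phi'$ increases on $[0,1.2]$.

## 3. The libration points of the system

The libration points are the zeros of $\nabla\Omega$. One is *nondegenerate* if $\det H\ne0$ there. By [12, Theorem 1.1], every potential (1) with $n\geq2$ has finitely many libration points; for central configurations this goes back to [13]. We need finiteness for two related systems, and we follow the method of [12].

**Lemma 1.** Let $a\in\mathbb R^2$ and $\epsilon\in\{0,1\}$, with $a\ne0$ if $\epsilon=0$. For the potential (1), the equation $\epsilon\nabla\Omega(z)+H(z)(a-\epsilon z)=0$ has finitely many solutions.

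*Proof.* Take $O=0$ and identify points with complex numbers. Put $\zeta=x+iy$, $\eta=x-iy$, $\zeta_j=\zeta-P_j$, $\eta_j=\eta-\bar P_j$ and $d_j=a-\epsilon P_j$. Then $r_j^2=\zeta_j\eta_j$, and the equation becomes
$$2\bar a+\sum_j\frac{\mu_j}{r_j\zeta_j}\Big(\frac{3d_j}{\zeta_j}+\frac{\bar d_j}{\eta_j}-6\epsilon\Big)=0,\tag{7a}$$
$$2a+\sum_j\frac{\mu_j}{r_j\eta_j}\Big(\frac{d_j}{\zeta_j}+\frac{3\bar d_j}{\eta_j}-6\epsilon\Big)=0.\tag{7b}$$
Since $n\ge2$, we may relabel so that $d_1\neq0$.

The solution set is semialgebraic, so if it is infinite it contains a semialgebraic arc. The Zariski closure of this arc, in the variables $(\zeta,\eta,r_1,\dots,r_n)$, contains an irreducible complex curve on which (7) holds, $\zeta$ is nonconstant, and no $r_j$ vanishes identically. On the compact Riemann surface of this curve, $\zeta$ takes the value $P_1$ at some point. As we approach that point, $\zeta_1\to0$, and there are four possibilities.

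1. *$\eta$ has a finite limit different from every $\bar P_j$.* The term $j=1$ of (7a) has size $|\zeta_1|^{-5/2}$, and the other terms are bounded. This is impossible.
2. *$\eta\to\bar P_j$ with $j\neq1$.* Equation (7a) forces $|\zeta_1|^{-5/2}=O(|\eta_j|^{-3/2})$. In (7b), the $j$-th term has size at least a constant times $|\eta_j|^{-3/2}$, because $d_j$ and $\epsilon$ do not both vanish. The other terms are $O(|\zeta_1|^{-3/2})$ and cannot cancel it.
3. *$\eta\to\bar P_1$.* The terms with $j\ne1$ are bounded, so both brackets with $j=1$ tend to zero. Eliminating $\bar d_1/\eta_1$ shows that $d_1/\zeta_1$ is bounded, which is false.
4. *$\eta\to\infty$.* In (7a) the terms with $j\ne1$ are $O(|\eta|^{-1/2})$. Hence the term $j=1$, of size $|\zeta_1|^{-5/2}|\eta|^{-1/2}$, is bounded. The whole sum in (7b) then tends to zero, so $a=0$. Now (7a) makes $|\zeta_1|^{-5/2}$ bounded, which is false. ∎

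A *focal point* is a point of $\mathcal C$ at which $\nabla\Omega$ lies in the range of $H$.

**Lemma 2.** The set $\mathcal Q$ of focal points is finite.

*Proof.* Otherwise this semialgebraic set contains an analytic arc $z(\tau)$. Along it $H$ has rank one. Let the unit vector $e(\tau)$ span its range, and write $\nabla\Omega=\lambda e$. Differentiation gives $\lambda'e+\lambda e'=Hz'$. The right side is parallel to $e$, so $\lambda e'=0$.

If $\lambda\equiv0$, the arc consists of libration points, contrary to [12]. Otherwise $e$ is constant, and $Ha=0$ along the arc for a fixed $a\perp e$. This contradicts Lemma 1. ∎

We now return to the concave configuration. Let $\mathcal R_1$ be the part of the first case where $m_2\ge0.17\,m_3$. Let $\mathcal R_2$ be the part of the second case where $m_2\ge15\,m_3$. In the first case (4) gives $b>(8p-1)/(4(1-A^{-3}))$, which exceeds $0.19$ for $\alpha\le55^\circ$. So $\mathcal R_1$ contains all admissible angles with $\alpha\le55^\circ$.

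**Proposition 3.** Fix $\beta$. For all but countably many $\alpha$ with $(\alpha,\beta)\in\mathcal R_1\cup\mathcal R_2$, the Newton–Raphson iterates of $O$ converge to a nondegenerate collinear libration point. In $\mathcal R_1$ it is the only one between $P_2$ and $P_1$. In $\mathcal R_2$ it is the only one to the left of $P_2$.

*Proof.* Put $f(x)=\Omega_x(x,0)$, $x_0=g$ and $x_{j+1}=x_j-f(x_j)/f'(x_j)$. These are the iterates of $O$ as long as $\Omega_{yy}(x_j,0)\neq0$. Sections 3.1 and 3.2 show two things:

- $x_j$ converges to the unique zero $x_\infty$ of $f$ in the stated interval, on which $f'>0$;
- $\Omega_{yy}(x_\infty,0)\ne0$ near the edge $2\alpha-\beta=90^\circ$.

By (4), $b$ is monotone in $\alpha$ and tends to infinity at this edge. So the values of $\alpha$ under consideration form an interval ending at the edge. As the edge is approached, $\mu_1,\mu_3\to0$, $\mu_2\to1/q$ and $g\to B$. For each fixed $j$ it follows that $x_j\to B$ and $\Omega_{yy}(x_j,0)\to-\infty$.

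Thus each $\Omega_{yy}(x_j,0)$, $0\le j\le\infty$, is an analytic function of $\alpha$ that does not vanish identically. Together these functions have only countably many zeros. ∎

The same proof applies with $\alpha\le55^\circ$ fixed and $\beta$ varying.

### 3.1. The first concave case

On $(B,A)$,
$$f=x-g+\frac{\mu_1}{(A-x)^2}-\frac{\mu_2}{(x-B)^2}+2\mu_3\phi(x).$$
Let $f_i$ be $f$ without its $\mu_i$ term. The equilibrium of the primaries gives $f_1(A)=f_2(B)=0$. From $\mu_2\ge0.17\mu_3$, $0<x-B<x$ and the bounds (A.1), we get
$$f'>0,\qquad f_1''<0,\qquad f'''>0.$$

The iteration maps $(B,A)$ into itself. Indeed, by the concavity of $f_1$,
$$f(x)+f'(x)(A-x)\ge f_1(A)+\frac{3\mu_1}{(A-x)^2}>0.$$
At the other end,
$$f(x)-f'(x)(x-B)=-\frac{3\mu_2}{(x-B)^2}-\int_B^xf_2''(y)(y-B)\,dy.$$
Here $f_2''\ge2\mu_3\phi''$, and $\phi''\geq0$ on $[0,\sqrt{3/2}]$. Since $x<\sqrt3$, the right side is at most
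$$-\mu_2+2\mu_3\big[\phi-y\phi'\big]_{\sqrt{3/2}}^{\sqrt3}<-\mu_2+0.142\,\mu_3<0.$$

The function $f$ increases from $-\infty$ to $+\infty$ and has one inflection point. So it is convex on $[x_\infty,A)$ or concave on $(B,x_\infty]$. An orbit that enters this interval converges monotonically to $x_\infty$. An orbit that never enters it is monotone and bounded by $x_\infty$, and has the same limit.

Finally, at $x_\infty$ the concavity of $f_1$ gives $W_1\ge f_1'(A)>1+2\mu_2/D^3$. By (6), $\Omega_{yy}(x_\infty,0)<-2\mu_2/D^3+4\mu_3$, which is negative near the edge.

### 3.2. The second concave case

On $(-\infty,B)$ the $\mu_2$ term of $f$ is $+\mu_2/(B-x)^2$. By (A.2) and $\mu_2\ge15\mu_3$, the function $f$ is convex there. Since $f'\to1$ at $-\infty$, we have $f'>1$. Also $f(g)>\mu_2/3-0.77\mu_3>0$. Hence $x_j$ decreases to the unique zero $x_\infty$.

Near the edge, $x_\infty$ is close to $B-1/\cos\beta\in(-1,0)$. At a zero $x$ of $f$ we have
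$$(B-x)\Omega_{yy}=(B-g)+W_1D+8w\big[(B-x)\psi(x)+\phi(x)\big],$$
which is positive when $-1<x<0$.

## 4. The basins of attraction

The Newton–Raphson map is $N(z)=z-H^{-1}\nabla\Omega$. It extends continuously to $\hat S\setminus\mathcal Q$ by
$$N(P_j)=P_j,\qquad N(\mathcal C\setminus\mathcal Q)=\{\infty\},\qquad N(\infty)=O.$$
The first rule holds because $H^{-1}\nabla\Omega=O(r_j)$ near $P_j$. The second holds because $\operatorname{adj}(H)\nabla\Omega\ne0$ on $\mathcal C\setminus\mathcal Q$. The third follows from
$$N(z)-O=H^{-1}\big(H(z-O)-\nabla\Omega\big),$$
whose right side decays like $|z|^{-2}$. By Lemma 1, every finite point has finitely many preimages.

For a nondegenerate libration point $L$, let $\mathcal B(L)$ be the set of points whose orbit avoids $\mathcal Q$ and tends to $L$. It is open, because $L$ is an attracting fixed point.

The usual basin omits from $\mathcal B(L)$ the points whose orbit meets $\mathcal C$. Since $N$ is semialgebraic with finite fibres off $\mathcal C$, these lie on countably many arcs. The usual basin is therefore dense in $\mathcal B(L)$, and its boundary contains $\partial\mathcal B(L)$. So the lower bounds below hold under either convention.

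**Theorem 4.** Consider any potential (1) with $n\ge2$, and suppose that $O\in\mathcal B(L)$ for a nondegenerate libration point $L$.

(i) The basin $\mathcal B(L)$ contains the exterior of a disc. All other basins are bounded.

(ii) Suppose also that the orbit of $O$ is not contained in $V_\infty$, as is the case when $L$ is a saddle of $\Omega$. Then:

- there is a countable set $\mathcal Z$, not containing $O$ or $\infty$, such that every arc from $O$ to $\infty$ avoiding $\mathcal Z$ meets $\partial\mathcal B(L)$ in a set containing a Cantor set;
- $\partial\mathcal B(L)$ is not a countable union of sets of finite one-dimensional Hausdorff measure;
- the area of its $\varepsilon$-neighbourhood, divided by $\varepsilon$, tends to infinity as $\varepsilon\to0$.

*Proof.* Since $N(\infty)=O$, the open set $\mathcal B(L)$ contains $\infty$. This proves (i).

Put $o_{-1}=\infty$ and $o_j=N^j(O)$ for $j\geq0$. No $o_j$ lies on $\mathcal C$, since otherwise the orbit would be periodic through $\infty$.

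Let $\mathcal Z$ be the set of points whose orbit reaches $\mathcal Q$. Such an orbit cannot pass through $\infty$, because it would then follow the orbit of $O$. Hence $\mathcal Z$ is countable, by Lemmas 1 and 2. The map $N$ is continuous on $\hat S\setminus\mathcal Z$ and sends this set into itself.

Call a path *admissible* if it avoids $\mathcal Z$ and joins $\infty$ to some $o_i$, $i\ge0$, in either direction. For large $j$, the point $o_j$ lies in the component of $\hat S\setminus\mathcal C$ that contains $L$. By hypothesis, this is not true of every $j\ge-1$. Let $J\geq-1$ be the last index for which it fails, and put $k=J+2$.

If $\Gamma$ is admissible, then $N^{J+1}\circ\Gamma$ joins $o_J$ to $o_{J+1+i}$. These points lie in different components, so the path meets $\mathcal C$. Consequently $N^k\circ\Gamma$ joins $o_{J+1}$ to $o_{J+2+i}$ and passes through $\infty$. Thus **every admissible path splits into two subpaths whose images under $N^k$ are admissible.**

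Apply this repeatedly to an admissible arc $\Gamma:[0,1]\to\hat S$. For each binary word $\omega$ of length $m$ we obtain a closed interval $I_\omega$ on which $N^{km}\circ\Gamma$ is admissible. The intervals of level $m$ have disjoint interiors and subdivide those of level $m-1$.

Each infinite word determines a nested intersection of these intervals. Only countably many of the intersections have interior, and a parameter lies in at most two of them. So uncountably many parameters $\tau$ arise as one-point intersections.

For such a $\tau$, the point $\Gamma(\tau)$ is a limit of images of endpoints of the intervals $I_\omega$, and these images lie in $\mathcal B(L)$. Suppose that $\Gamma(\tau)$ itself lay in $\mathcal B(L)$. Then a neighbourhood of it would converge to $L$ uniformly. This is impossible, since $N^{km}(\Gamma(I_\omega))$ contains $\infty$ at every level. Hence $\Gamma(\tau)\in\partial\mathcal B(L)$. The compact set $\Gamma([0,1])\cap\partial\mathcal B(L)$ is thus uncountable, and so contains a Cantor set.

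All but countably many rays from $O$ avoid $\mathcal Z$. The radial projection from $O$ is Lipschitz on the compact set $\partial\mathcal B(L)$, which does not contain $O$. By Eilenberg's inequality [14, Theorem 7.7], a subset of finite length meets almost every ray in a finite set. A countable union of such subsets meets almost every ray in a countable set, and so cannot equal $\partial\mathcal B(L)$.

Finally, almost every ray contains infinitely many boundary points. The length of its intersection with the $\varepsilon$-neighbourhood, divided by $\varepsilon$, therefore tends to infinity. Fatou's lemma in polar coordinates gives the last assertion. ∎

In the concave problem the additional hypothesis in (ii) is automatic.

**Theorem 5.** For all admissible angles, in both concave cases, $O\notin V_\infty$. Hence, whenever the iterates of $O$ converge to a nondegenerate libration point $L$, this point is collinear and all conclusions of Theorem 4 hold. This occurs on an open subset of full measure of $\mathcal R_1\cup\mathcal R_2$.

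Collinearity follows from the invariance of the axis. The last sentence follows from Proposition 3, because convergence to a nondegenerate point is an open condition. It remains to prove that $O\notin V_\infty$.

We may assume that **$H(O)$ is positive definite**. It then suffices to surround $O$ by a closed curve on which $\det H<0$, except at primaries.

Consider the segments $\Sigma_0=FP_3$, $\Sigma_1=P_1P_3$ and $\Sigma_2=P_2P_3$. Let $h_i$ denote the quantity (2) on $\Sigma_i$, with $e$ normal to $\Sigma_i$. A primary at distance $d$ from the line of the segment contributes at most $2\mu_j/d^3$. A primary on that line contributes $-W_j$. Hölder's inequality gives
$$X\tau^{-3}+Y(1-\tau)^{-3}\ge(X^{1/4}+Y^{1/4})^4\qquad(0<\tau<1).\tag{8}$$
Therefore
$$h_0\le1-8w+\frac{2u}{\sin^3\alpha}+\frac{2v}{\sin^3\beta},\tag{9}$$
$$h_1\le1-\big(u^{1/4}+(4pw)^{1/4}\big)^4+\frac{w}{\sin^3\alpha}+2\kappa\mu_2.\tag{10}$$
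At the point $(1-\tau)P_2+\tau P_3$ we have exactly
$$\frac{h_2}{w}=1+s+t-\frac{t}{\tau^3}-\frac{4q}{(1-\tau)^3}+4q\,\Pi_4+s\kappa\,\Pi_1,\tag{11}$$
where $s\kappa=s+E/D$ and
$$\Pi_4=\Big(\frac{3\sin^22\beta}{R_4}-1\Big)R_4^{-3/2},\qquad R_4=1+2\tau\cos2\beta+\tau^2,$$
$$\Pi_1=\Big(\frac{3\cos^2\beta}{R_1}-1\Big)R_1^{-3/2},\qquad R_1=1+2\delta\sin\beta+\delta^2,\qquad \delta=\frac{\tau}{D\cos\beta}.$$
The positive part of each $\Pi_i$ decreases as $R_i$ increases.

### 4.1. Case I: the first concave case

First, $s<1$. By (5), $D(\kappa-1)$ is convex in $B$, and its tangent at $B=0$ gives
$$D(\kappa-1)\ge\frac{1-\sin^3\alpha}{\sin^2\alpha\cos\alpha}+\Big(1+\frac2{\sin^3\alpha}\Big)B>0.9+4B.$$
On the other hand, $q\le1/(1+1.5B^2)$ gives $E-4B\le\max\{0,\,3B-7.5B^3\}<0.74$.

**Step 1: either $h_0<0$ on $\Sigma_0$ or $h_2<0$ on $\Sigma_2$.** Put $\sigma=\sin\beta<1/2$.

If $t\le\sigma^3$, then $p<9/64$, so $2/\sin^3\alpha<3.22$. By (9),
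$$h_0/w<2.125-8+3.22+2<0.$$

Suppose that $t>\sigma^3$, and put $\theta=(4q)^{1/4}$. By (8), the arithmetic–geometric mean inequality and $q^2>27/64$,
$$\frac t{\tau^3}+\frac{4q}{(1-\tau)^3}-t\ \ge\ 4q+4\theta^3\sigma^{3/4}+6\theta^2\sigma^{3/2}\ \ge\ 4q+3\cdot162^{1/3}\sigma\ >\ 4q+16.3\sigma.$$
The mean inequality also gives $12\sigma^4+12\sigma^3+1\ge12\sigma^2$, whence $\Pi_4\le12\sigma^3$. Moreover $\Pi_1\le2-3\sigma^2$ and $s\kappa<1+\sigma(8q-1)$. Using $1-1.5\sigma^2\le q\le1/(1+1.5\sigma^2)$, we obtain
$$1+s+4q\Pi_4+s\kappa\Pi_1-4q\le3\sigma^2+\sigma\big[q(16+24\sigma^2)-2+3\sigma^2\big]\le16.25\,\sigma.$$
Hence $h_2<0$.

**Step 2: a bound for $\mu_2$.** Put $\gamma=uD$, so that $\gamma<g$ and $\gamma<\sqrt3\,u$. Since $\kappa>\sin^{-3}\alpha>1.539$, formula (5) gives
$$g-B\le\gamma\,\frac{8-\kappa}7<1.6\,u.$$
At $O$ we have $W_1\ge u\sin^{-3}\alpha\,(1-u)^{-3}\ge1.5u+4.5u^2$. The condition $\Omega_{yy}(O)>0$ therefore yields
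$$\mu_2<(g-B)^3\,Y,\qquad Y=1-1.5u-4.5u^2+8w\psi(\gamma)\le1+16w.\tag{12}$$

**Step 3: if $s\le1/14$, a circle surrounds $O$.** Here $u\le1/15$, so (12) gives $\mu_2<0.021$, $w>0.91$ and $t<0.0231$. From $8p<1+t$ we get $A>1.71$.

The inequality $g>B$ means $B<sD$, so $B<0.124$ and $D>1.58$. Then $D(\kappa-1)<8/D^2-D<1.63$. Since $8q-1>4.19$, formula (4) improves the bound to $B<0.028$. In particular $g<0.135$.

On the circle $|z|=1/3$ take $e=(1,0)$. There $|\cos\vartheta_{3,4}|\le1/3$, and by convexity $r_3^{-3}+r_4^{-3}\ge2(9/10)^{3/2}$. Also $\mu_1<8/15$. Thus
$$\Omega_{xx}\le1+\frac{16/15}{1.37^3}+\frac{0.042}{0.305^3}-\frac43\,(0.9)^{3/2}\cdot3.64<0.$$

**Step 4: if $s>1/14$, then $h_1<0$.** In (10) the fourth power is at least $32\sqrt{uwp}$. On $[45^\circ,60^\circ]$ we have $\sin^2\alpha\cos\alpha\ge\sqrt2/4$, so $\sin^{-3}\alpha\le4.76\sqrt p$. Using $p>1/8$ and $1\le w(1+s)+\mu_2$, we obtain
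$$\frac{h_1}w\le2.69+s-11.3\sqrt s+\frac{(2\kappa+1)\mu_2}{w}.$$
By (12) and (A.3), the last term is less than $3.22\,\gamma^3Y/w$. Note also that $u\le s/(1+s)$.

For $1/14\le s\le1/4$,
$$\frac{3.22\,\gamma^3Y}{w}\le16.74\,\frac{s^3(17+s)}{(1+s)^3}\le37s^2.$$
The convex function $2.69+s-11.3\sqrt s+37s^2$ is negative at both endpoints, hence between them.

For $1/4\le s\le1$, the bounds (A.3) give $3.22\,\gamma^3Y/w\le0.39s+12.4u$. Hence
$$\frac{h_1}{w}\le2.69+1.39s-11.3\sqrt s+\frac{12.4s}{1+s}.$$
The right side is negative at $s=1/4$. By (A.3), its derivative is at most $1.39-1.62/\sqrt s<0$.

In the situation of Step 4, the segment $\Sigma_1$, the segment from Step 1 and their mirror images surround $O$, because $B<g<A$. This settles Case I.

### 4.2. Case II: the second concave case

The quantity $\xi$ increases with $\alpha$. Evaluating it at $\alpha=60^\circ$ and at $\alpha=45^\circ+\beta/2$ gives
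$$(\sqrt3-B)/2<\xi<1/\sqrt3.$$
By (5), $D(\kappa-1)>2(\xi^{-2}-\xi)>4.845$.

The function $E=8\sin\beta\cos^2\beta-\tan\beta$ is concave and less than $2.503$ on $[30^\circ,60^\circ]$. It exceeds $2.055$ on $[30^\circ,42^\circ]$ and decreases afterwards. Thus $s<0.517$ always, $s<0.38$ for $\beta\ge45^\circ$, and $s<0.23$ for $\beta\ge52^\circ$. By (A.4), $s\kappa<3.12$ for $\beta\le45^\circ$ and $s\kappa<3.34$ for $\beta\ge45^\circ$.

**Step 1: $h_0<0$.** Put $\lambda=(\kappa-8q)/(\kappa-1)<1$, so that $g=B(1-\lambda w)$. The condition $\Omega_{yy}(O)>0$ gives
$$v/\sin^3\beta<\lambda^3w^3\big(1+8w\psi(g)\big).$$
This forces $w>0.2$, since otherwise $u+v+w<1$. From (9) and $2/\sin^3\alpha<3.08$ we get two bounds:
$$h_0\le1-8w+\frac{2(1-w)}{\sin^3\beta},\qquad h_0\le1-6.4w+2\lambda^3w^3\big(1+8w\psi(g)\big).$$

- *Let $\beta\ge40^\circ$.* The first bound is negative for $w\ge0.55$. For $w\le0.55$ we have $g>0.377$, and the second is at most $1-6.4w+2w^3(1+10.7w)$.
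- *Let $\beta\le40^\circ$.* The first bound is negative for $w\ge0.71$. Here $\kappa<11.24$ and $8q>3.596$, so $\lambda<0.747$. For $w\le0.71$ we have $g>0.27$, and the second is at most $1-6.4w+0.84w^3(1+13w)$.

Both polynomials are convex and are negative at the ends of their intervals, $[0.2,0.55]$ and $[0.2,0.71]$ respectively.

**Step 2: $h_2<0$ if $\beta\le45^\circ$ and $b\ge1/60$.** Here $\Pi_4\le\psi(\tau)$. With $c=\cos\beta$, formula (11) gives
$$\frac{h_2}{4qw}\le\frac{1.52+3.12\max(\Pi_1,0)}{4c^3}-\Big[\frac{\tau^{-3}-1}{60}+(1-\tau)^{-3}-\psi(\tau)\Big].$$

For $\tau\le0.2$, the first term is at most $(9.36c^2-1.6)/(4c^3)<2.18$. The bracket decreases on $(0,0.2]$ and exceeds $2.24$ at $\tau=0.2$.

For $\tau\ge0.2$ we have $\delta>0.2$ and $R_1>1.24$. The first term is then at most $(5.47c^2-0.74)/(4c^3)<1.42$. By (8), the bracket is at least $(60^{-1/4}+1)^4-1/60-\psi(0.2)>1.62$.

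**Step 3: $h_2<0$ if $\beta\ge45^\circ$ and $t\ge0.07$.** We use $4q\Pi_4\le\sin^{-3}\beta$ and $\Pi_1\le1/2$. Put $T=1+s+4q\Pi_4+s\kappa\Pi_1$.

For $\tau\le0.2$ we have $T<5.9$, while $t(\tau^{-3}-1)>8.6$.

For $\tau\ge0.2$ we have $R_1>1.32$. So $\Pi_1<0.09$, and $\Pi_1<0$ when $\beta\ge52^\circ$. By (8), it suffices to compare $T$ with $\big(0.07^{1/4}+(4q)^{1/4}\big)^4-0.07$.

- On $[45^\circ,52^\circ]$ we have $T<4.53$, and this quantity exceeds $4.95$.
- On $[52^\circ,60^\circ]$ we have $T<3.28$, and this quantity exceeds $3.30$.

**Step 4: the remaining angles.** Now either $\beta\le45^\circ$ and $b<1/60$, or $\beta\ge45^\circ$ and $t<0.07$. The inequality $t>AqD^2(1-8p)$ has a right side that increases with $\alpha$. It gives
$$A<1.8\ \ (\beta\le45^\circ),\qquad A<1.95\ \ (45^\circ\le\beta\le50^\circ),\qquad A<2.4\ \ (\beta\ge50^\circ).$$

Let $\beta\le42^\circ$. Then $\xi>0.4158$ and $\cos\alpha>0.4856$. Hence $\kappa<13.92$, $s>0.185$, $4p>0.458$ and $t<0.044$. Since $2\kappa\mu_2/w=8\kappa b<1.86$, formula (10) gives
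$$\frac{h_1}w<1+0.044+1.54+1.86-\Big[\big(0.185^{1/4}+0.458^{1/4}\big)^4-0.185\Big]<0.$$

Let $\beta\ge42^\circ$. We show that $\Omega_{xx}(O)<0$, contrary to our assumption. By (6) and $g\le(1-w)A$,
$$\frac{\Omega_{xx}(O)}w\le S+8\phi'(g),\qquad S=1+s+t+3.08\,s(1+s+t)^3+\frac{2t}{(\sin\beta-g\cos\beta)^3}.$$
In each row of the following table, $s$ is bounded by $E/(2(\xi^{-2}-\xi))$, with $\xi=(A-B)/\sqrt{1+A^2}$ evaluated at the largest $A$ and the smallest $\beta$. Then $g=(sA+tB)/(1+s+t)$ is bounded by inserting the upper bounds for $s$, $t$, $A$ and $B$.

| $\beta$ | $t\le$ | $A\le$ | $s\le$ | $g\le$ | $S\le$ | $-8\phi'(g)\ge$ |
|---|---|---|---|---|---|---|
| $[42^\circ,45^\circ]$ | 0.028 | 1.8 | 0.215 | 0.334 | 3.27 | 4.77 |
| $[45^\circ,50^\circ]$ | 0.07 | 1.95 | 0.188 | 0.358 | 3.91 | 4.40 |
| $[50^\circ,60^\circ]$ | 0.07 | 2.4 | 0.161 | 0.413 | 3.28 | 3.55 |

In every row $\Omega_{xx}(O)<0$.

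Thus $h_0<0$, and either $h_1<0$ or $h_2<0$. Since $0<g<B$, one of the triangles $P_1P_3P_4$ and $P_2P_3P_4$ is the required curve. This completes the proof of Theorem 5. ∎

## 5. Concluding remarks

The observations of [1] on the extent and the boundaries of the basins have been reduced to the behaviour of one initial condition. The results are as follows.

- For any number of primaries and any positive masses, convergence of the centre of mass to a nondegenerate libration point makes the basin of that point the only unbounded one.
- If that point is a saddle, the boundary of its basin has non-$\sigma$-finite length and contains a Cantor set on all but countably many rays from the centre of mass. The area of initial conditions within $\varepsilon$ of the boundary is then not $O(\varepsilon)$, as it would be for a piecewise smooth boundary.
- In the concave five-body problem the saddle assumption is unnecessary, for every admissible pair of angles, and the unbounded basin belongs to a collinear point.
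- The convergence holds on an open set of full measure in $\mathcal R_1\cup\mathcal R_2$. For $\alpha=53^\circ$ it holds for all but countably many $\beta$. The limit is then the point between $P_1$ and $P_2$, called $L_2$ in [1], in agreement with the diagrams there.

Two questions are not settled here. We do not claim that the centre of mass converges for all angles outside $\mathcal R_1\cup\mathcal R_2$. We also do not prove that the boundary has Hausdorff dimension greater than one; by our method, that would require quantitative control of close approaches to the focal points.

## Appendix A

Put $r=\sqrt{1+x^2}$ and $y=x/r$. Then
$$\phi'=\frac{3y^2-1}{r^3},\qquad \phi''=\frac{3y(3-5y^2)}{r^4},\qquad \phi'''=\frac{3(35y^4-30y^2+3)}{r^5}.$$
For $x>0$,
$$-x^3\phi'\le0.036,\qquad x^4\phi''\le0.31,\qquad -x^5\phi'''\le2.03.\tag{A.1}$$
The maxima occur at $y^2=1/5$, $3/7$ and $(7+2\sqrt7)/21$ respectively.

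For $x<B<\sqrt3$,
$$-(B-x)^4\phi''(x)<43.\tag{A.2}$$
Indeed, if $x<0$ and $\phi''<0$, then $B-x\le2r$ and $|y(3-5y^2)|<0.895$. If $x>0$ and $\phi''<0$, then $B-x<0.51$ and $|\phi''|\le6$.

For $0\le\kappa\le8$, $0\le\gamma\le2$ and $u,s\ge0$,
$$\begin{gathered}(2\kappa+1)\Big(\frac{8-\kappa}7\Big)^3\le3.22,\qquad \gamma^2\psi(\gamma)\le0.277,\\ u^2(1-1.5u-4.5u^2)\le0.023,\qquad \frac{\sqrt s}{(1+s)^2}\le0.325.\end{gathered}\tag{A.3}$$
The maxima occur at $\kappa=13/8$, $\gamma^2=5-\sqrt{21}$, $u=(\sqrt{73}-3)/24$ and $s=1/3$.

Finally, in the second concave case, put $\nu=\tan(\beta/2)$. Then
$$\frac ED<\frac{E}{\sqrt3-B}=\big(4\sin\beta\cos^2\beta+\sin2\beta+\sin\beta\big)\frac{1+\sqrt3\,\nu}{\sqrt3+\nu}.\tag{A.4}$$
The first factor is at most $2.54+\sin\beta$, and the second increases with $\beta$. Hence $E/D<2.6$ for $\beta\le45^\circ$ and $E/D<2.96$ for $\beta<60^\circ$.

## References

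[1] M. S. Suraj, P. Sachan, E. E. Zotos, A. Mittal, R. Aggarwal, On the Newton-Raphson basins of convergence associated with the libration points in the axisymmetric five-body problem: the concave configuration, arXiv:1904.04618.

[2] M. S. Suraj, P. Sachan, E. E. Zotos, A. Mittal, R. Aggarwal, On the fractal basins of convergence of the libration points in the axisymmetric five-body problem: the convex configuration, arXiv:1904.10733.

[3] B. Érdi, Z. Czirják, Central configurations of four bodies with an axis of symmetry, Celest. Mech. Dyn. Astron. 125 (2016) 33–70.

[4] C. Gao, J. Yuan, C. Sun, Equilibrium points and zero velocity surfaces in the axisymmetric restricted five-body problem, Astrophys. Space Sci. 362 (2017) 72.

[5] E. E. Zotos, M. S. Suraj, Basins of attraction of equilibrium points in the planar circular restricted five-body problem, arXiv:1801.01378.

[6] E. E. Zotos, Revealing the basins of convergence in the planar equilateral restricted four-body problem, arXiv:1702.07279.

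[7] V. Kumar, M. J. Idrisi, M. S. Ullah, Unpredictable basin boundaries in restricted six-body problem with square configuration, arXiv:2005.04893.

[8] B. Barna, Über die Divergenzpunkte des Newtonschen Verfahrens zur Bestimmung von Wurzeln algebraischer Gleichungen I, Publ. Math. Debrecen 3 (1953) 109–118.

[9] R. De Leo, "Simple Dynamics" conjectures for some real Newton maps on the plane, arXiv:1812.00270; Julia sets of Newton maps of real quadratic polynomial maps on the plane, arXiv:1812.11595.

[10] G.-I. Bischi, L. Gardini, C. Mira, Plane maps with denominator. I. Some generic properties, Int. J. Bifurc. Chaos 9 (1999) 119–153.

[11] D. Papini, F. Zanolin, Fixed points, periodic points, and coin-tossing sequences for mappings defined on two-dimensional cells, Fixed Point Theory Appl. (2004) 113–134.

[12] Q. Zhou, Equilibrium finiteness and Saari's conjecture for the planar circular restricted N-body problem, arXiv:2611.33570.

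[13] M. Hampton, A. N. Jensen, Finiteness of relative equilibria in the planar generalized N-body problem with fixed subconfigurations, J. Geom. Mech. 7 (2015) 35–42.

[14] P. Mattila, Geometry of Sets and Measures in Euclidean Spaces, Cambridge University Press, 1995.
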